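\documentclass[envcountsame,envcountsect]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,enumerate,geometry}
\newcommand{\str}[1]{\mathfrak{#1}}
\newcommand{\UNFO}{\mbox{\rm UNFO}}
\newcommand{\GNFO}{\mbox{\rm GNFO}}
\newcommand{\UNEQ}{\mbox{\rm UNFO+EQ}}
\newcommand{\GNEQ}{\mbox{\rm BGNFO+EQ}}
\newcommand{\GNEC}{\mbox{\rm GNFO+EC}}
\newcommand{\EC}{\mathrm{EC}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\TwoExp}{2\textsc{-ExpTime}}
\newcommand{\wu}{\mathbf{u}}
\newcommand{\wv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Guarded negation fragment with equivalence closure\\ has the finite model property}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We extend the guarded negation fragment by an operator, nested at will, which forms the equivalence closure of a definable relation on guarded tuples. We show that every satisfiable sentence of length $n$ has a model of size $2^{2^{O(n\log n)}}$. For the guarded negation fragment with equivalence relations outside guards, where the finite model property was known for one-dimensional sentences, we obtain the bound $2^{(w+1)^{O(n)}}$, where $w$ is the number of variables in a guard. For the unary negation fragment with equivalences this gives $2^{2^{O(n)}}$. All three bounds are optimal. We also give a decidable characterization of the regular path predicates that can be added to these logics without losing the finite model property.
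\end{abstract}

\section{Introduction}

The unary negation fragment of first-order logic, \UNFO{} \cite{StC13}, allows negation only in front of formulas with at most one free variable. The guarded negation fragment, \GNFO{} \cite{BtCS15}, allows it in front of any formula whose free variables are covered by an atom, the guard. Both logics contain modal logic and unions of conjunctive queries. Both have \TwoExp-complete satisfiability problems and the finite model property.

Neither logic can say that a relation is an equivalence, and adding such relations is delicate. Three of them make the two-variable guarded fragment, and hence \GNFO, undecidable \cite{KO12}. Decidability returns if they may not serve as guards \cite{ABBB16}, which gives the base-guarded negation fragment with equivalences, \GNEQ. That proof, however, uses infinite tree-like models. Danielski and Kiero\'nski \cite{DK18} showed that every satisfiable sentence of the unary negation fragment with equivalences, \UNEQ, has a model of doubly exponential size. They extended this to the \emph{one-dimensional} sentences of \GNEQ, where each maximal block of quantifiers leaves at most one variable free, and asked about finite satisfiability of the full logic.

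In this paper we remove the restriction to one dimension, find the optimal size of models, and allow equivalences to be defined by formulas. Let $n$ be the length of a satisfiable sentence.
\begin{itemize}
\item A \GNEQ{} sentence whose guards have at most $w$ variables has a model of size $2^{(w+1)^{O(n)}}$ (Theorem~\ref{t:eq}). This is optimal for every $w$ up to a constant fraction of $n$ (Theorem~\ref{t:lower}). For \UNEQ{} the optimal bound is thus $2^{2^{\Theta(n)}}$, whereas the estimate in \cite{DK18} has the outer exponent $(16n^2)^{n+1}$.
\item Our main result concerns \GNEC, the extension of \GNFO{} by nested equivalence closure operators. Its bodies may contain conjunctive queries, guarded negations and further closures, so it goes beyond first-order logic. Every satisfiable sentence has a model of size $2^{2^{O(n\log n)}}$, which is again optimal (Theorem~\ref{t:ec}).
\item A two-way regular path predicate can be added to \UNFO{} without losing the finite model property if and only if it has no arbitrarily long semi-ladders in trees. This condition is decidable. If it holds, the predicate can even be added to \GNEC, with the same bound (Theorem~\ref{t:path}).
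\end{itemize}

Each of our finite models is essentially the image of a tree-like model under a colouring. Witnesses survive in such an image automatically, so the only task is to keep one negation-free sentence false. We treat equivalence classes as additional elements and colour them too. For nested closures, the colour of a class is then transferred to the elements, one bit at a time, by a recursive call on the body of the closure.

\medskip\noindent
{\bf Related work.} Finite satisfiability with transitive relations is decidable for \UNFO{} and for the one-dimensional base-guarded negation fragment \cite{DK19}. General satisfiability is decidable for \UNFO{} with regular path expressions \cite{JLM18} and for \GNFO{} with transitive closure \cite{FFN26}, of which \GNEC{} is the symmetric counterpart. These logics lack the finite model property. Figueira, Figueira and Pin Baque \cite{FFP20} classify finitely controllable conjunctive regular path queries by the shape of the query; we classify the languages instead. Fiuk proved the optimal bound $2^{2^{\Theta(n\log n)}}$ for the guarded fragment \cite{Fiu26a}. He also showed that the equality-free guarded fragment with a chain of equivalences, which may be guards, has finite models, of non-elementary size \cite{Fiu26b}. Finite covers for common knowledge, which is an equivalence closure, were built from groups by Canavoi and Otto \cite{CO19}.

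Our colouring for a single conjunctive query is a quantitative version of known constructions: the finite chase of Rosati \cite{Ros06} and of B\'ar\'any, Gottlob and Otto \cite{BGO14}, the quotients of Gogacz and Marcinkowski \cite{GM13}, and the restricted dualities of Ne\v{s}et\v{r}il and Ossona de Mendez \cite{NO08}. It uses the counting argument of Grohe et al.\ \cite{GKRSS18} for weak colouring numbers. Cutting matches at a bag is familiar from PDL with intersection \cite{GLL09}. Semi-ladders come from \cite{FPST19}, and the associated chains of closed sets from Pillay and Srour \cite{PS84}.

\medskip\noindent
{\bf Organization of the paper.} Section~\ref{s:prel} defines the logics and a normal form. Section~\ref{s:eq} treats \GNEQ, which shows the method without nesting, and gives the lower bounds. Section~\ref{s:ec} treats \GNEC, and Section~\ref{s:path} path predicates. Section~\ref{s:concl} lists what remains open.

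\section{Preliminaries}\label{s:prel}

\subsection{Logics and structures}

Signatures are relational, with positive arities. A structure $\str A$ has a non-empty domain $A$. In the length $|\phi|$ of a formula, each occurrence of a variable or relation symbol counts as one. The grammar of \GNFO{} is
\[
\phi ::= R(\bar x)\mid x=y\mid \phi\wedge\phi\mid\phi\vee\phi\mid\exists x\,\phi\mid\alpha\wedge\neg\phi ,
\]
where the \emph{guard} $\alpha$ is an atom, possibly an equality, containing all free variables of the negated formula. The \emph{width} of a sentence is the largest number of distinct variables in a guard, and is at least $1$. We identify \UNFO{} with the sentences whose guards have the form $x=x$, and usually omit these guards. We write $\forall\bar x(\alpha\to\psi)$ for $\neg\exists\bar x(\alpha\wedge\neg\psi)$.

In \GNEQ{} the signature consists of \emph{base} symbols and \emph{distinguished} binary symbols $E_1,\dots,E_k$. The latter are interpreted as equivalences and do not occur in guards. The logic \UNEQ{} is the corresponding extension of \UNFO, so its sentences have width $1$.

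The logic \GNEC{} has only base symbols, and extends the grammar of \GNFO{} by the \emph{closure formulas}
\[
[\EC_{\bar x,\bar y}\,\theta](\bar u,\bar v),\qquad\text{where }\ \theta=\exists\bar z\,(\alpha\wedge\beta\wedge\psi).
\]
The tuples $\bar x,\bar y,\bar u,\bar v$ have the same length $r\ge1$. The variables in $\bar x\bar y$ are distinct and are exactly the free variables of the \emph{body} $\theta$. The atom $\alpha$ contains $\bar x$, the atom $\beta$ contains $\bar y$, and $\psi$ is any \GNEC{} formula. The closure formula says that $\bar u$ and $\bar v$ are related by the least equivalence on $r$-tuples containing the relation defined by $\theta$. It is never a guard. For $r=1$ the atoms can be $x=x$ and $y=y$, and we omit them.

Replacing $E_j(u,v)$ by $[\EC_{x,y}E_j(x,y)](u,v)$ embeds \GNEQ{} in \GNEC. As another example, the sentence
$\exists uv\,\big(R(u,v)\wedge[\EC_{x,y}\exists z(R(x,z)\wedge R(z,y))](u,v)\big)$
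says that a symmetric relation $R$ has an odd cycle.

A formula is \emph{positive} if it contains no negation. Homomorphisms preserve positive formulas. We regard equality as a relation symbol with the facts $e=e$. A \emph{query} is a finite set of atoms, and a \emph{match} is an assignment satisfying all of them. After renaming bound variables and distributing, a positive closure-free formula of length $n$ becomes a disjunction of at most $2^n$ existentially quantified queries, each with at most $n$ atoms and variables. We call them its \emph{disjuncts}.

\subsection{Colourings and tree decompositions}

A \emph{colouring with $m$ bits} is a map $\nu:A\to\{0,1\}^m$. The \emph{image} $\nu(\str A)$ has domain $\nu[A]$, and its facts are the images of the facts of $\str A$. If $\mu$ is a function of $\nu$, then $\nu(\str A)$ maps homomorphically to $\mu(\str A)$. So a positive formula that fails under one colouring still fails after other colourings are concatenated to it.

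A \emph{tree decomposition} of $\str A$ is a rooted, possibly infinite tree with a \emph{bag} $B_v\subseteq A$ at each node $v$. Every fact lies in some bag. The nodes whose bags contain a given element $e$ form a non-empty subtree, whose root is denoted $\tp(e)$. The \emph{adhesion} of an edge is the intersection of the bags at its ends. A tuple is \emph{local} if it lies in some bag.

We use two observations. If a set $D\subseteq A$ meets every bag in at most $s$ elements, then a greedy top-down choice gives a map $D\to\{1,\dots,s\}$ that is injective on bags. If $\nu$ is injective on bags, then every match of a single atom in $\nu(\str A)$ is the image of a match in $\str A$, even when the atom repeats variables.

\subsection{Normal form and basic facts}

A sentence is in \emph{normal form} if it has the shape
\begin{equation}\label{eq:nf}
\neg\delta\ \wedge\ \bigwedge_i\forall\bar x_i\,(\alpha_i\to\pi_i),
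\end{equation}
where $\delta$ is a positive sentence, each $\alpha_i$ is a guard with the variables $\bar x_i$, and each $\pi_i$ is positive.

\begin{lemma}\label{l:nf}
For every sentence $\phi$ of \GNEQ{} or \GNEC{} there is a normal form sentence $\phi'$ of the same logic and width, of length $O(|\phi|)$, such that $\phi'$ implies $\phi$ and every model of $\phi$ expands to a model of $\phi'$.
\end{lemma}
\begin{proof}
We may assume that $\phi$ contains a negation. For every occurrence of a subformula $\alpha\wedge\neg\psi$, with $\bar x$ the variables of $\alpha$, take a fresh base symbol $R_\psi$. For a subformula $\chi$ let $\chi^+$ result from replacing its maximal subformulas $\alpha\wedge\neg\psi$ by $\alpha\wedge R_\psi(\bar x)$. Take the conjuncts $\forall x(x=x\to\phi^+)$ and $\forall\bar x(\alpha\to R_\psi(\bar x)\vee\psi^+)$, and let $\delta=\bigvee_\psi\exists\bar x(R_\psi(\bar x)\wedge\psi^+)$. By induction, $\chi$ and $\chi^+$ are equivalent in every model of $\phi'$. Conversely, in a model of $\phi$ interpret $R_\psi$ as $\alpha\wedge\neg\psi$. \qed
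\end{proof}

\begin{lemma}\label{l:image}
Let $\nu:\str A\to\str B$ be a homomorphism such that every match of each $\alpha_i$ in $\str B$ is the image of a match in $\str A$. If $\str A$ satisfies the $\forall$-conjuncts of (\ref{eq:nf}), then so does $\str B$.
\end{lemma}
\begin{proof}
Lift a match of $\alpha_i$ to $\str A$. There it satisfies $\pi_i$, which is preserved by $\nu$. \qed
\end{proof}

\section{Small model theorem for \GNEQ}\label{s:eq}

\begin{theorem}\label{t:eq}
Every satisfiable \GNEQ{} sentence of length $n$ and width $w$ has a model of size at most $2^{(w+1)^{O(n)}}$. In particular, every satisfiable \UNEQ{} sentence has a model of size at most $2^{2^{O(n)}}$.
\end{theorem}

We first show how to keep a single query false. This tool is also used in Section~\ref{s:ec}.

\subsection{Colourings that avoid a query}

Fix a structure $\str A$ with a tree decomposition whose bags have at most $b$ elements and whose adhesions have at most $a\le b$ elements. Enumerate each bag without repetitions, and let $v[i]$ be the element at position $i$ of $B_v$. We say that $v$ \emph{points} to the nodes $v{\cdot}i=\tp(v[i])$. Each of them is $v$ or an ancestor of $v$. Let $\Reach_\ell(v)$ be the set of nodes reached from $v$ by following at most $\ell$ pointers.

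\begin{lemma}[cf.\ \cite{GKRSS18}]\label{l:reach}
$|\Reach_\ell(v)|\le\binom{a+\ell}{\ell}$.
\end{lemma}
\begin{proof}
On the path from $v$ to the root, elements occupy intervals that cover each edge at most $a$ times. A step leads from a node to the upper end of an interval containing it. We prove the bound for all such families of intervals, by induction on $a+\ell$.

If $\ell=0$, or no interval covers the edge above $v$, then only $v$ is reached. Otherwise let $I$ be an interval covering this edge whose upper end $p$ is highest. Nodes strictly below $p$ are reached using intervals that end strictly below $p$. These cover each edge at most $a-1$ times, since $I$ covers all edges below $p$. So there are at most $\binom{a-1+\ell}{\ell}$ such nodes. The first step never goes above $p$, and the earliest step that does so uses an interval containing $p$. Hence all other reachable nodes are reached from $p$ in at most $\ell-1$ steps, and there are at most $\binom{a+\ell-1}{\ell-1}$ of them. The two bounds add up to $\binom{a+\ell}{\ell}$. \qed
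\end{proof}

Let $Q$ be a query. The \emph{$Q$-type} of a node $v$ consists of $|B_v|$ and the set of all pairs $(F,g)$ such that $F\subseteq Q$, $g$ is a partial map from the variables of $F$ to positions, and some match of $F$ in $\str A$ sends every $x$ in the domain of $g$ to $v[g(x)]$.

\begin{lemma}\label{l:query}
Let $Q$ have $c\ge1$ atoms and no match in $\str A$, and let the nodes have at most $\Lambda$ different $Q$-types. Then there is a colouring $\nu$ with
\[
O\Big(\tbinom{a+2c}{2c}\,(\log\Lambda+b^2+bc)\Big)
\]
bits such that $Q$ has no match in $\nu(\str A)$.
\end{lemma}
\begin{proof}
\emph{The colouring.} Let $\rho=\binom{a+2c}{2c}$. Going down from the root, choose $\chi(v)\in\{1,\dots,\rho\}$ different from $\chi(v')$ for all other $v'\in\Reach_c(v)$. The \emph{label} of $v$ consists of its $Q$-type, of $\chi(v)$ and, for each $i$, of the position of $v[i]$ in the bag of $v{\cdot}i$.

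Write $v\equiv_0v'$ if the labels are equal. Write $v\equiv_{\ell+1}v'$ if in addition $v{\cdot}i\equiv_\ell v'{\cdot}i$ for all $i$. For elements, write $e\approx_\ell e'$ if $\tp(e)\equiv_\ell\tp(e')$ and $e,e'$ have the same position in the bags of these nodes. The equivalences get finer as $\ell$ grows, and
\begin{equation}\label{eq:step}
v\equiv_{\ell+1}v'\quad\text{implies}\quad v[i]\approx_\ell v'[i].
\end{equation}
Distinct elements of one bag are never $\approx_0$-equivalent. Indeed, either their top nodes coincide and their positions there differ, or one top node points to the other and $\chi$ separates them. Let $\nu$ map each element to a code of its $\approx_{2c}$-class. It is injective on bags.

\smallskip\noindent\emph{The number of bits.} Describe a node $v$ as follows. Number the nodes of $\Reach_{2c}(v)$, starting with $v$. For each of them list its label and the numbers of the nodes to which it points, with a blank for a node outside the set. Suppose that two nodes have the same description. By induction on $\ell$, corresponding nodes reached from them within $2c-\ell$ steps are $\equiv_\ell$-equivalent. So a description and a position determine a $\approx_{2c}$-class. Lemma~\ref{l:reach} and $\log\rho\le b+2c$ give the bound.

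\smallskip\noindent\emph{Correctness.} Suppose that $Q$ has a match in $\nu(\str A)$. For each variable $x$ pick an element $e_x$ with the colour assigned to $x$. Given a partition of $Q$ into \emph{groups}, let $\partial F$ be the set of variables of the group $F$ that also occur in another group. An \emph{$\ell$-splitting} is a partition with a node $v_F$ and a match $h_F$ of $F$ in $\str A$ for each group $F$, such that
\[
h_F(x)\in B_{v_F}\quad\text{and}\quad h_F(x)\approx_\ell e_x\qquad\text{for all }x\in\partial F .
\]
Lifting the atoms one by one gives a $2c$-splitting into $c$ groups. We show that an $\ell$-splitting with $\ell\ge c$ and at least two groups yields an $(\ell-1)$-splitting with one group fewer. After $c-1$ such steps we have a match of $Q$ in $\str A$, a contradiction.

A group with $\partial F=\emptyset$ can be merged with any other group, so assume that there is none. Replace each $v_F$ by the deepest of the nodes $\tp(h_F(x))$, $x\in\partial F$. Its bag still contains all these $h_F(x)$. Let $x$ be a variable that gives this node, and let $F'\ne F$ be another group containing $x$. Since $h_{F'}(x)\approx_\ell h_F(x)$, the node $v_{F'}$ points to a node $\equiv_\ell$-equivalent to $v_F$.

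The map $F\mapsto F'$ has a cycle. Reading it backwards, we get groups $F_0,\dots,F_m=F_0$, with $m\le c$ and $F_0\neq F_1$, and positions $i_j$ such that $v_{F_j}{\cdot}i_j\equiv_\ell v_{F_{j+1}}$. Put $p_0=v_{F_0}$ and $p_{j+1}=p_j{\cdot}i_j$. By induction these nodes are defined, and $p_j\equiv_{\ell-j+1}v_{F_j}$ for $1\le j\le m$. Thus $\chi(p_m)=\chi(p_0)$. As $p_m\in\Reach_c(p_0)$, we get $p_m=p_0$. Pointers never lead downwards, so $p_1=p_0$, and therefore $v_{F_0}\equiv_\ell v_{F_1}$.

These two nodes have the same $Q$-type. Hence $F_1$ has a match $h'$ that sends each $x\in\partial F_1$ to the element of $B_{v_{F_0}}$ at the position which $h_{F_1}(x)$ has in $B_{v_{F_1}}$. By (\ref{eq:step}) we have $h'(x)\approx_{\ell-1}e_x$. If $x$ occurs in both $F_0$ and $F_1$, then $h'(x)$ and $h_{F_0}(x)$ are $\approx_0$-equivalent elements of one bag, so they are equal. We can therefore merge the two groups, with the match $h_{F_0}\cup h'$ and the node $v_{F_0}$. \qed
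\end{proof}

\subsection{Tree-like models}

Let $\phi$ be a \GNEQ{} sentence of the form (\ref{eq:nf}), of length $n$ and width $w$, with $k\le n$ distinguished symbols. Let $\str A_0\models\phi$. We build a tree of bags and a map $h$ to $A_0$ that is injective on each bag. At each node at most $n$ facts are \emph{created}. The root holds a copy of one element, and no facts are created there.

Consider a node $v$, a guard $\alpha_i$, and a match $\bar e$ of $\alpha_i$ which is a fact created at $v$ or, if $\alpha_i$ is an equality, lies in $B_v$. Choose a disjunct of $\pi_i$ with a match in $\str A_0$ that agrees with $h(\bar e)$. Give $v$ a child whose bag is a copy of the set consisting of $h(\bar e)$ and the values of this match. The elements of $h(\bar e)$ are represented by $\bar e$, and all others by fresh elements. At the child create copies of the facts used by the match.

Let $\str A$ consist of all created facts, with each $E_j$ replaced by its equivalence closure. The map $h$ is a homomorphism to $\str A_0$, so $\delta$ is false in $\str A$. The $\forall$-conjuncts hold, because no $E_j$ is a guard. Bags have at most $n$ elements. Call the adhesions of the edges at $v$ the \emph{ports} of $v$. A node has at most $2n+1$ different ports, each with at most $w$ elements.

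Now turn the classes into elements. The structure $\str A^+$ has the base facts of $\str A$, a new element $[e]_j$ for each class of each $E_j$, and the facts $M_j(e,[e]_j)$. In $\str A^+$ we read equality as a base relation that holds only for the pairs $(e,e)$ with $e\in A$. For $P\subseteq A$ let $P^+$ consist of the elements of $P$ and all their classes.

A class is connected by created facts. So if it has elements on both sides of an edge, it has one in the adhesion of that edge. Hence the bags $B_v^+$ form a tree decomposition of $\str A^+$, whose adhesions are the sets $P^+$ for ports $P$. Its parameters are $a\le w(n+1)$ and $b\le n(n+1)$.

\subsection{Counting types}

Replace each atom $E_j(x,y)$ of $\delta$ by $\exists z(M_j(x,z)\wedge M_j(y,z))$. The resulting sentence $\delta^\flat$ has length $O(n)$ and is false in $\str A^+$.

\begin{lemma}\label{l:types}
For each disjunct $Q$ of $\delta^\flat$, the nodes have at most $2^{(w+1)^{O(n)}}$ different $Q$-types.
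\end{lemma}
\begin{proof}
The \emph{table} of a port $P$ is the set of pairs $(F,g)$ such that $F\subseteq Q$ and $g$ is a partial map into $P^+$ that extends to a match of $F$. A variable ranges either over $A$ or over the classes of one fixed $E_j$, so it has at most $w$ possible values in $P^+$. Thus a table takes $(w+1)^{O(n)}$ bits.

Describe a node $v$ by the facts created at $v$, the equalities and $M_j$-facts on $B_v^+$, the ports and their tables, all written in terms of positions. This takes $(w+1)^{O(n)}$ bits. The description determines the $Q$-type, by the following criterion. A partial map $g$ into $B_v^+$ extends to a match of $F$ if and only if $F$ can be partitioned into a set $F_0$ and sets $F_P$, one for each port, and $g$ can be extended to a partial map $g'$ into $B_v^+$, so that:
\begin{itemize}
\item $g'$ is defined on the variables of $F_0$ and on all variables that occur in two of the sets;
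\item $g'$ maps the atoms of $F_0$ to facts listed in the description;
\item $F_P$, with the restriction of $g'$ to its variables, belongs to the table of $P$.
\end{itemize}
If these conditions hold, the matches supplied by the tables agree with $g'$ on shared variables and combine into a match of $F$. Conversely, take a match of $F$. Locate each atom at a node where its image was created or, for equalities and $M_j$-atoms, at any node containing its image. Put the atoms located at $v$ into $F_0$. Put any other atom into $F_P$, where $P$ is the adhesion of the first edge from $v$ towards its location. Let $g'$ be the restriction of the match to the variables with values in $B_v^+$. The conditions hold because the nodes containing an element form a subtree. \qed
\end{proof}

\subsection{Size of models and complexity}

We finish the proof of Theorem~\ref{t:eq}. For a disjunct $Q$ of $\delta^\flat$ we have $c=O(n)$ and $a=O(wn)$. The inequality $\binom pq\le(\mathrm ep/q)^q$, with $q=\Theta(n)$, gives $\binom{a+2c}{2c}\le(w+1)^{O(n)}$. By Lemmas~\ref{l:query} and~\ref{l:types}, some colouring of $\str A^+$ with $(w+1)^{O(n)}$ bits avoids $Q$. Let $\mu$ be the concatenation of these $2^{O(n)}$ colourings and of one that is injective on bags. For $e\in A$ put
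\[
\nu(e)=\big(\mu(e),\mu([e]_1),\dots,\mu([e]_k)\big).
\]
Let $\str B$ have the domain and the base facts of $\nu(\str A)$. Let $E_j$ relate two colours if their components $\mu([e]_j)$ agree. This is an equivalence, and $\nu:\str A\to\str B$ is a homomorphism. By Lemma~\ref{l:image}, $\str B$ satisfies the $\forall$-conjuncts. If $\delta$ held in $\str B$, then $\delta^\flat$ would hold in $\mu(\str A^+)$: use first components for the old variables and the common class components for the new ones. So $\str B\models\phi$, and $|B|\le2^{(w+1)^{O(n)}}$. \qed

\medskip
General satisfiability of \GNEQ{} is in \TwoExp{} by \cite{ABBB16} (see \cite[Section~5]{DK18}), and \UNFO{} is already \TwoExp-hard \cite{StC13}. This answers the question from \cite{DK18}.

\begin{corollary}
The finite satisfiability problem for \GNEQ{} is \TwoExp-complete.
\end{corollary}

The size bound cannot be improved, even without equivalences. For $w$ proportional to $n$, a bound of this order is already known for the guarded fragment \cite{Fiu26a}.

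\begin{theorem}\label{t:lower}
There is a constant $C$ such that for all $w\ge1$ and $n\ge Cw$ some satisfiable \GNFO{} sentence of length at most $n$ and width at most $w$ has only models of size at least $2^{(w+1)^{n/C}}$. For $w=1$ it is a \UNFO{} sentence.
\end{theorem}
\begin{proof}
For $r\ge2$ and $m\ge1$ we give a sentence of length $O(r+m)$ and width $r+1$ that enforces $2^{r^m}$ elements. For $r=2$ we also give a \UNFO{} variant. Taking $r=\max(2,w-1)$ and $m$ proportional to $n$ proves the theorem.

The tuple $\bar d=d_1\dots d_r$ serves as a set of digits. The first two conjuncts are $\exists x\bar d\,\mathsf G(x,\bar d)$ and
\begin{align*}
\forall x\bar d\,\big(\mathsf G(x,\bar d)\to{}&\mathsf G(x,d_2,d_1,d_3,\dots,d_r)\wedge\mathsf G(x,d_2,\dots,d_r,d_1)\wedge\mathsf N(d_1,d_2)\\
&\wedge\exists y(\mathsf C(x,y)\wedge\mathsf D(y,d_1)\wedge\mathsf G(y,\bar d))\wedge\exists z(\mathsf F(x,z)\wedge\mathsf G(z,\bar d))\big).
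\end{align*}
Let $\mathrm{same}(x,y)$ be $\exists d(\mathsf D(x,d)\wedge\mathsf D(y,d))$, and let $\mathrm{diff}(x,y)$ be $\exists dd'(\mathsf D(x,d)\wedge\mathsf D(y,d')\wedge\mathsf N(d,d'))$. Let $\mathrm{agr}(x,y)$ and $\mathrm{opp}(x,y)$ say, using unary negation, that $x$ and $y$ agree, respectively disagree, on a unary predicate $\mathsf B$. For tuples indexed by $0,\dots,m$ put
\[
\mathrm{Br}(\bar x)=\bigwedge_{i\ge1}\mathsf C(x_{i-1},x_i),\quad
\mathrm{Same}(\bar x,\bar y)=\bigwedge_{i\ge1}\mathrm{same}(x_i,y_i),\quad
\mathrm{Diff}(\bar x,\bar y)=\bigvee_{i\ge1}\mathrm{diff}(x_i,y_i).
\]
The last two conjuncts are
\begin{align*}
\neg\exists\bar x\bar y\,\big(&\mathrm{Br}(\bar x)\wedge\mathrm{Br}(\bar y)\wedge x_0=y_0\wedge\mathrm{Same}(\bar x,\bar y)\wedge\mathrm{opp}(x_m,y_m)\big),\\
\neg\exists\bar x\bar y\bar z\,\big(&\mathrm{Br}(\bar x)\wedge\mathrm{Br}(\bar y)\wedge\mathrm{Br}(\bar z)\wedge x_0=y_0\wedge\mathsf F(x_m,z_0)\wedge\mathrm{Same}(\bar y,\bar z)\\
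&\wedge\big((\mathrm{Same}(\bar x,\bar y)\wedge\mathrm{agr}(y_m,z_m))\vee(\mathrm{Diff}(\bar x,\bar y)\wedge\mathrm{opp}(y_m,z_m))\big)\big).
\end{align*}

In any model, fix $\bar d$ from the first conjunct, and call $x$ a \emph{node} if $\mathsf G(x,\bar d)$ holds. The relation $\mathsf G$ is closed under permutations of $\bar d$. So $\mathsf N(d_i,d_j)$ holds for $i\ne j$, and from every node $x$ there is a branch of nodes carrying any prescribed sequence of $m$ digits. By the third conjunct, the values of $\mathsf B$ at the ends of these branches define a function $f_x:\{1,\dots,r\}^m\to\{0,1\}$. By the fourth, a node that is an $\mathsf F$-successor of the end of a branch has the function $f_x$ changed at exactly the corresponding argument. Hence all $2^{r^m}$ functions occur.

For a model take $r$ digits, with $\mathsf N$ as inequality, and an infinite tree of nodes. Each node has one $\mathsf C$-child for each digit and one $\mathsf F$-child, and satisfies $\mathsf G$ with all permutations of the digits. A node ends at most one branch of length $m$, so the functions $f_x$ can be prescribed independently. Prescribe them top-down as the fourth conjunct requires.

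For the \UNFO{} variant replace the first two conjuncts by
\[
\forall x\exists y_1y_2z\,\big(\mathsf C(x,y_1)\wedge\mathsf D_1(y_1)\wedge\mathsf C(x,y_2)\wedge\mathsf D_2(y_2)\wedge\mathsf F(x,z)\big).
\]
Let $\mathrm{same}(x,y)$ say that some $\mathsf D_i$ holds of both elements, and $\mathrm{diff}(x,y)$ that $\mathsf D_1$ holds of one and $\mathsf D_2$ of the other. The argument is the same, with all elements as nodes. \qed
\end{proof}

\section{Small model theorem for full \GNEC}\label{s:ec}

\begin{theorem}\label{t:ec}
Every satisfiable \GNEC{} sentence of length $n$ has a model of size at most $2^{2^{O(n\log n)}}$.
\end{theorem}

By Theorem~\ref{t:lower} with $w=\lfloor n/C\rfloor$, this is optimal. We derive it from the following statement.

\begin{theorem}\label{t:dual}
Let $\delta$ be a positive \GNEC{} sentence that is false in $\str A$. Let $\str A$ have a tree decomposition with bags of size at most $N$, where $N\ge|\delta|$. Then there is a colouring $\nu$ with $N^{O(|\delta|)}$ bits, injective on bags, such that $\delta$ is false in $\nu(\str A)$.
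\end{theorem}

Two difficulties are new. Exponentially many classes may pass through a bag. Moreover, identifying elements creates new pairs that satisfy the body of a closure, and these pairs must not join classes of different colours. We solve the second problem by recursion. To keep its cost low, the number of bits given to a class must be nearly independent of how many classes of the same closure pass through a bag.

\subsection{Tree-like models}

\begin{lemma}\label{l:unravel}
Every satisfiable normal form \GNEC{} sentence of length $n$ has a model with a tree decomposition whose bags have at most $n$ elements.
\end{lemma}
\begin{proof}
We use the usual unravelling of a model $\str A_0$. The root carries a copy of one element. Each node has a child for every set $S\subseteq A_0$ with $|S|\le n$. The bag of the child is a copy of $\str A_0$ restricted to $S$. It reuses the copies present in the parent's bag, and its other elements are fresh. The natural map $h$ from the resulting structure $\str A$ to $\str A_0$ is a homomorphism, injective on bags. So $\delta$ is false in $\str A$.

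It remains to show, for subformulas $\psi$ of the $\pi_i$ and local tuples $\bar e$, that $\str A_0\models\psi(h(\bar e))$ implies $\str A\models\psi(\bar e)$. We use induction on $\psi$. Atoms, conjunctions and disjunctions are immediate. For an existential quantifier, pass to the child for the set consisting of $h(\bar e)$ and a witness.

For a closure formula, let $\bar d_0,\dots,\bar d_m$ be a chain in $\str A_0$ that joins the images of its two arguments, with consecutive tuples related by the body in one direction or the other. If $m=0$, the arguments are equal. Otherwise descend successively to the children for the sets $\bar d_i\cup\bar d_{i+1}\cup\bar d_m$, for $i=0,\dots,m-1$. These sets have at most $3r\le n$ elements. Consecutive bags share their copies of $\bar d_{i+1}$ and $\bar d_m$. By the inductive assumption, the copies of the $\bar d_i$ form a chain joining the two arguments. \qed
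\end{proof}

\subsection{Sorted queries}

Fix a structure with a tree decomposition. A \emph{sorted query} is a query $Q$ together with a set $D_x$ of elements for each variable $x$. Its matches, and those of its atoms, must send $x$ into $D_x$. Let $s_x\ge1$ bound the number of elements of $D_x$ in a bag. Given colourings $\nu_x$ of the sets $D_x$, a \emph{colour match} is a family of matches $h_\gamma$, one for each atom $\gamma\in Q$, such that $\nu_x(h_\gamma(x))=\nu_x(h_{\gamma'}(x))$ whenever $x$ occurs in both $\gamma$ and $\gamma'$.

\begin{lemma}\label{l:sorted}
Let a sorted query $Q$ have at most $c$ atoms, at most $c$ variables, and no match. Then there are colourings $\nu_x$ that admit no colour match, where $\nu_x$ has at most
\[
\lceil\log s_x\rceil+2^{O(c)}\prod_{y\ne x}s_y\quad\text{bits.}
\]
\end{lemma}
\begin{proof}
Choose maps $\mathrm{slot}_x:D_x\to\{1,\dots,s_x\}$ that are injective on bags. For each vector $\tau=(\tau_x)_x$ of slots define a structure $\str A_\tau$. Its elements are the pairs $(x,e)$ with $e\in D_x$ and $\mathrm{slot}_x(e)=\tau_x$; we ignore $\tau$ if there are none. For each atom $\gamma$, with variables $x_1,\dots,x_l$, it has a relation $R_\gamma$. This consists of those tuples $((x_1,e_1),\dots,(x_l,e_l))$ of its elements for which $e_1,\dots,e_l$ is a match of $\gamma$. The query $Q'$ made of the atoms $R_\gamma(x_1,\dots,x_l)$ has no match in $\str A_\tau$.

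The structure $\str A_\tau$ inherits a tree decomposition in which every bag has at most one pair for each variable. Enumerate the bags according to a fixed order of the variables. A match of a subset of $Q'$ sends $x$ to a pair $(x,e)$. So a $Q'$-type is determined by the variables represented in the bag and by a set of pairs, each consisting of a set of atoms and a set of variables. Thus $\log\Lambda\le c+4^c$. Lemma~\ref{l:query} gives a colouring $\nu_\tau$ with $2^{O(c)}$ bits that avoids $Q'$.

Let $\nu_x(e)$ consist of $\mathrm{slot}_x(e)$ and of the colours $\nu_\tau(x,e)$ for all $\tau$ with $\tau_x=\mathrm{slot}_x(e)$. There are at most $\prod_{y\ne x}s_y$ such $\tau$. A colour match would determine a vector $\tau$ and give a match of $Q'$ in $\nu_\tau(\str A_\tau)$. \qed
\end{proof}

\subsection{Classes as elements}

Fix $\str A$, $\delta$ and $N$ as in Theorem~\ref{t:dual}. Different occurrences of subformulas are treated as different. Let $\theta$ be the body of a closure subformula of $\delta$, on $r$-tuples. Because of its atoms $\alpha$ and $\beta$, it relates only local tuples. So its closure partitions the local $r$-tuples into \emph{$\theta$-classes}.

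Form $\str A^+$ by adding, for every such $\theta$, each $\theta$-class $K$ as a new element, with the facts $M_\theta(\bar e,K)$ for $\bar e\in K$. Put $K$ into the bags of the smallest subtree that includes all nodes whose bags contain a tuple of $K$. This gives a tree decomposition of $\str A^+$.

Now let $\theta$ be $\delta$ or a body occurring in $\delta$. Let $\theta_1,\dots,\theta_p$ be the bodies of its maximal closure subformulas, and write
\[
|\theta|=t+\textstyle\sum_j|\theta_j|,\qquad t\ge1 .
\]
Obtain $\theta^\flat$ by replacing each $[\EC\,\theta_j](\bar u,\bar v)$ with
\[
\bar u=\bar v\ \vee\ \exists z_j\big(M_{\theta_j}(\bar u,z_j)\wedge M_{\theta_j}(\bar v,z_j)\big).
\]
Here $z_j$ ranges over the $\theta_j$-classes and all other variables range over $A$. Then $\theta^\flat$ defines in $\str A^+$ the relation that $\theta$ defines in $\str A$. It has $2^{O(t)}$ disjuncts, each a sorted query with $O(t)$ atoms and variables. A disjunct has at most one variable ranging over the $\theta_j$-classes, namely $z_j$.

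\begin{lemma}\label{l:classes}
There is an absolute constant $C_1$ such that, for each body $\theta$, every bag contains at most $N^{C_1|\theta|}$ $\theta$-classes.
\end{lemma}
\begin{proof}
We use induction on $\theta$. Fix a node $v$. At most $N^r\le N^t$ classes have a tuple inside $B_v$. Let $K$ be any other class in the bag of $v$. The nodes containing a given tuple of $K$ lie in a single component of the tree without $v$, and this component is not the same for all tuples of $K$. So $\str A\models\theta(\bar d,\bar e)$ for some $\bar d,\bar e\in K$ lying in different components.

Take a disjunct $Q$ of $\theta^\flat$ and a match $h$ that witness this. For each atom choose a node whose bag contains its image. Let $F$ be the set of atoms whose nodes lie in the component of $\bar d$. Then $\alpha\in F$ and $\beta\in Q\setminus F$. The variables shared by $F$ and $Q\setminus F$ have their values in the bag of $v$. Associate with $K$ the triple consisting of $Q$, $F$ and the restriction of $h$ to these variables.

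Suppose that a class $K'$, with tuples $\bar d',\bar e'$ and a match $h'$, has the same triple. Using $h$ on $F$ and $h'$ on $Q\setminus F$ we get $\str A\models\theta(\bar d,\bar e')$, so $K=K'$. Hence the number of classes is at most
\[
N^t+2^{O(t)}N^{O(t)}\textstyle\prod_jN^{C_1|\theta_j|}.
\]
The implicit constants do not depend on $C_1$, so this is at most $N^{C_1|\theta|}$ when $C_1$ is large enough. \qed
\end{proof}

\subsection{The inductive lemma}

\begin{lemma}\label{l:main}
There is an absolute constant $C_2$ with the following property. Let $\theta(\bar x,\bar y)$ be $\delta$ or a body occurring in $\delta$. Let $X,Y$ be sets of local tuples such that $\theta$ holds in $\str A$ for no pair in $X\times Y$. Then there is a colouring $\nu$ of $A$ with at most $N^{C_2|\theta|}$ bits, injective on bags, such that $\theta$ holds in $\nu(\str A)$ for no pair in $\nu[X]\times\nu[Y]$.
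\end{lemma}

For $\theta=\delta$ the tuples $\bar x,\bar y$ are empty. Taking for $X$ and $Y$ the set containing the empty tuple, we obtain Theorem~\ref{t:dual}.

\begin{proof}
We use induction on $\theta$, keeping the notation $t$ and $\theta_1,\dots,\theta_p$.

\smallskip\noindent\emph{Step 1: Colouring elements and classes.} Add the atoms $X(\bar x)$ and $Y(\bar y)$ to each disjunct of $\theta^\flat$, unless the tuples are empty. None of the resulting sorted queries $Q$ has a match. Lemma~\ref{l:sorted} gives colourings $\nu_{Q,x}$. For each $j$ let $f_j$ be the concatenation of the colourings $\nu_{Q,z_j}$ over all $Q$ containing $z_j$, and let $m_j$ be its number of bits. For a local tuple $\bar e$ of the appropriate length, write $f_j(\bar e)$ for the colour of its $\theta_j$-class.

\smallskip\noindent\emph{Step 2: Transferring the colours of classes.} Let $1\le j\le p$, $1\le i\le m_j$ and $\epsilon\in\{0,1\}$. Let $X'$ consist of the local tuples $\bar e$ for which bit $i$ of $f_j(\bar e)$ is $\epsilon$, and let $Y'$ consist of the other local tuples of this length. No pair in $X'\times Y'$ satisfies $\theta_j$. So the inductive assumption gives a colouring $\nu_{j,i,\epsilon}$ of $A$.

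Let $\nu$ be the concatenation of all the $\nu_{j,i,\epsilon}$, of all the $\nu_{Q,x}$ with $x$ ranging over $A$, and of a colouring that is injective on bags. For all local tuples $\bar d,\bar e$ we then have
\begin{equation}\label{eq:inv}
\nu(\str A)\models\theta_j(\nu(\bar d),\nu(\bar e))\quad\text{implies}\quad f_j(\bar d)=f_j(\bar e).
\end{equation}

\smallskip\noindent\emph{Correctness.} Suppose that $\nu(\str A)\models\theta(\nu(\bar d),\nu(\bar e))$ with $\bar d\in X$ and $\bar e\in Y$. Then there are a disjunct $Q$ and an assignment $g$ in $\nu(\str A)$ of its variables other than the $z_j$, with $g(\bar x)=\nu(\bar d)$ and $g(\bar y)=\nu(\bar e)$, such that:
\begin{itemize}
\item $g$ satisfies the atoms of $Q$ other than the $M$-atoms and the added atoms;
\item for each pair $M_{\theta_j}(\bar u,z_j)$, $M_{\theta_j}(\bar v,z_j)$ in $Q$, the tuples $g(\bar u)$ and $g(\bar v)$ are joined by a non-empty chain of $\theta_j$-steps, each taken in either direction.
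\end{itemize}
We build a colour match of $Q$. Lift each atom of the first kind to $\str A$, and match the added atoms by $\bar d$ and $\bar e$. Now consider a chain. Each of its tuples is covered in $\nu(\str A)$ by one of the atoms $\alpha,\beta$ of $\theta_j$, so it is the image of a local tuple. Choose such preimages $\bar e_0,\dots,\bar e_m$. By (\ref{eq:inv}) we have $f_j(\bar e_0)=f_j(\bar e_m)$. Match $M_{\theta_j}(\bar u,z_j)$ by $\bar e_0$ and its class, and $M_{\theta_j}(\bar v,z_j)$ by $\bar e_m$ and its class. Repeated variables in $\bar u$ or $\bar v$ get equal values, since $\nu$ is injective on bags.

The two values of $z_j$ have the same $\nu_{Q,z_j}$-colour. All values of any other variable $x$ have the $\nu$-colour $g(x)$, and hence the same $\nu_{Q,x}$-colour. This is a colour match, contrary to Step~1.

\smallskip\noindent\emph{The number of bits.} Put $\lambda=\sum_j|\theta_j|$. By Lemma~\ref{l:classes} we can take $s_{z_j}=N^{C_1|\theta_j|}$, and $s_x=N$ for the other variables. As $|\theta_j|\le N$, we have $\log s_{z_j}\le N^{O(1)}$. Since the product in Lemma~\ref{l:sorted} omits the variable being coloured,
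\[
m_j\le N^{O(t)}N^{C_1(\lambda-|\theta_j|)} .
\]
The colourings $\nu_{Q,x}$ of $A$ and the injective colouring have $N^{O(t)}N^{C_1\lambda}$ bits in total. For $C_2\ge C_1$, the number of bits of $\nu$ is therefore at most
\[
N^{O(t)}N^{C_1\lambda}+\textstyle\sum_j2m_jN^{C_2|\theta_j|}\ \le\ N^{O(t)}N^{C_2\lambda}.
\]
The implicit constants do not depend on $C_2$. So this is at most $N^{C_2(t+\lambda)}=N^{C_2|\theta|}$ when $C_2$ is large enough. \qed
\end{proof}

\subsection{Size of models}

To prove Theorem~\ref{t:ec}, put the sentence into normal form, of length $N=O(n)$, and take the model $\str A$ from Lemma~\ref{l:unravel}. Theorem~\ref{t:dual} gives a colouring $\nu$ with $N^{O(N)}=2^{O(n\log n)}$ bits such that $\delta$ is false in $\nu(\str A)$. By Lemma~\ref{l:image}, the $\forall$-conjuncts hold in $\nu(\str A)$. \qed

\section{Beyond equivalences: regular path predicates}\label{s:path}

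Equivalence closure preserves the finite model property, while transitive closure does not. We now locate the boundary among all regular path predicates.

Let $\Sigma$ be a finite set of binary symbols. A step of a walk traverses a fact $R(e,e')$, $R\in\Sigma$, either forwards, with label $R$, or backwards, with label $R^-$. For a regular language $L$ over these labels, the \emph{path atom} $L(x,y)$ says that some walk from $x$ to $y$ has its label in $L$. We write $\UNFO[L]$ and $\GNEC[L]$ for the logics extended by such atoms. A path atom is never a guard, nor one of the atoms $\alpha,\beta$ of a body.

A \emph{$\Sigma$-tree} is a $\Sigma$-structure whose facts, viewed as the edges of a multigraph, form a tree. A \emph{semi-ladder} is a sequence of pairs $(s_i,t_i)$ such that $L(s_i,t_j)$ holds for all $i<j$ and $L(s_i,t_i)$ fails for all $i$.

The \emph{comb} of words $\wu,\wv,\ww$ is the $\Sigma$-tree with vertices $z_0,z_1,\dots$ and a \emph{segment} for each $i\ge0$. The segment consists of three otherwise disjoint paths: one labelled $\wv$ from $z_i$ to $z_{i+1}$, one labelled $\wu$ from a vertex $s_i$ to $z_{i+1}$, and one labelled $\ww$ from $z_i$ to a vertex $t_i$. A path with an empty label has a single vertex. The comb is \emph{bad} if its pairs $(s_i,t_i)$ form a semi-ladder.

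\begin{theorem}\label{t:path}
For a regular language $L$ the following are equivalent.
\begin{enumerate}[(i)]
\item $\UNFO[L]$ has the finite model property.
\item No comb is bad.
\item The lengths of semi-ladders in $\Sigma$-trees are bounded.
\item Every satisfiable $\GNEC[L]$ sentence of length $n$ has a model of size $2^{2^{O(n\log n)}}$, with a constant depending on $L$.
\end{enumerate}
These conditions are decidable. Condition (iv) also holds when finitely many languages satisfying them are added together.
\end{theorem}

For example, $(R+R^-)^*$ and $(RR^-)^*R$ have no semi-ladder of length three, since $L(s_2,t_3)$, $L(s_1,t_3)$ and $L(s_1,t_2)$ imply $L(s_2,t_2)$. On the other hand, the comb of $R,R,R$ is bad for $R^+$, and also for the symmetric predicate $R^++(R^-)^+$.

Clearly (iv) implies (i). For the other implications fix a nondeterministic automaton for $L$, without empty moves, with state set $S$. A \emph{configuration} is a pair of an element and a state. The automaton makes \emph{transitions} between configurations along the steps of a walk.

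\subsection{From (i) to (ii)}

Suppose that the comb of $\wu,\wv,\ww$ is bad. Write $\wu(x,y)$ for the positive formula saying that a walk labelled $\wu$ leads from $x$ to $y$, and similarly for $\wv$ and $\ww$. With fresh symbols $P$ and $D$, consider
\begin{align*}
&\exists xP(x)\ \wedge\ \neg\exists st\,(D(s,t)\wedge L(s,t))\\
&\wedge\ \forall x\big(P(x)\to\exists x'st\,(P(x')\wedge\wv(x,x')\wedge\wu(s,x')\wedge\ww(x,t)\wedge D(s,t))\big).
\end{align*}
The comb is a model, with $P$ holding of the $z_i$ and $D$ of the pairs $(s_i,t_i)$. In a finite model, fix the witnesses, including the walks, as functions of $x$. This defines a homomorphism from the comb. For some $i<j$ the vertices $z_i$ and $z_j$ have the same image, and then so do $t_i$ and $t_j$. The images of $s_i$ and $t_i$ thus satisfy both $D$ and $L$, a contradiction. \qed

\subsection{From (ii) to (iii), and decidability}

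The \emph{behaviour} of a word records which configurations at the two ends of the path with this label can reach one another by runs inside the path. There are finitely many behaviours. Runs between the vertices $s_i,t_i,z_i$ of a comb depend only on the behaviours of its words. This is also true for finite combs whose words vary from segment to segment.

Assume that $\Sigma$-trees have arbitrarily long semi-ladders, and take a long one. For a vertex $y$ let $\sigma_y(i)$ be the set of states in which a run from an initial configuration at $s_i$ can reach $y$. Then
\begin{equation}\label{eq:sep}
\text{if $i<j$ and $y$ lies on the path between $s_i$ and $t_j$, then }\sigma_y(i)\ne\sigma_y(j).
\end{equation}
Indeed, an accepting run from $s_i$ to $t_j$ visits $y$. If the sets were equal, its beginning could be replaced by a run from $s_j$, giving $L(s_j,t_j)$.

The $s_i$ are pairwise distinct, and the subtree that they span has degree at most $2^{|S|+1}$. Otherwise, for some vertex $y$, there would be indices $i<i'<j$ with equal sets $\sigma_y$ and with $s_i,s_{i'}$ in different branches at $y$. The path from $t_j$ to one of $s_i,s_{i'}$ would contain $y$, contrary to (\ref{eq:sep}).

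Since this subtree is large and has bounded degree, it contains a path on which the $s_i$ have many distinct projections. Pass to a subsequence by the Erd\H{o}s--Szekeres theorem, and orient the path so that the projections of $s_1,\dots,s_m$ are $y_1<\dots<y_m$. Let $p_j$ be the projection of $t_j$. By Ramsey's theorem we may further assume, with $m$ still arbitrarily large, that the following data are the same for all $i<j$:
\begin{itemize}
\item whether $p_j<y_i$;
\item the three sets of behaviours of the labels of walks from $s_i$ to $y_j$, from $y_i$ to $y_j$, and from $y_i$ to $t_j$.
\end{itemize}
If $p_j<y_i$ for all $i<j$, then $y_1$ lies on all the paths from $s_i$ to $t_j$ with $i<j$, and (\ref{eq:sep}) gives $m\le2^{|S|}$. So for large $m$ we have $p_m\ge y_{m-1}$. An accepting run from $s_1$ to $t_m$ therefore visits $y_2,\dots,y_{m-1}$ in this order. It is in the same state at two of these visits. Cutting its label there, we get words with $\wu\wv^*\ww\subseteq L$.

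For every $l$ with $1\le l<m/2$ there are walks from $s_{2l}$ to $y_{2l+1}$, from $y_{2l-1}$ to $y_{2l+1}$ and from $y_{2l-1}$ to $t_{2l}$ whose labels have the behaviours of $\wu$, $\wv$ and $\ww$, respectively. The finite comb whose $l$-th segment has these labels maps homomorphically to the tree, and its $l$-th pair goes to $(s_{2l},t_{2l})$. So $L$ fails on each of its pairs. The same then holds in the first $\lfloor(m-1)/2\rfloor$ segments of the comb of $\wu,\wv,\ww$, taken as a finite comb.

Some triple of behaviours arises for arbitrarily large $m$. Fix corresponding words with $\wu\wv^*\ww\subseteq L$. In their comb, $L(s_i,t_j)$ holds for $i<j$. Since a run stays within finitely many segments, $L(s_i,t_i)$ fails for all $i$. So the comb is bad. \qed

\medskip
The behaviour of a concatenation is determined by those of its factors. Hence one can compute a word for each behaviour, and only finitely many combs need to be tested in (ii). A comb is interpretable in $(\mathbb N,<)$ in monadic second-order logic, and being bad is expressible in that logic. Thus (ii) is decidable, by B\"uchi's theorem that the monadic second-order theory of $(\mathbb N,<)$ is decidable \cite{Buc62}.

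\subsection{From (iii) to (iv)}

We show that $L$ can be simulated by boundedly many equivalence closures. Let $d$ bound the lengths of semi-ladders in $\Sigma$-trees.

\smallskip\noindent\emph{Ranks in a tree.} Call a set of vertices of a $\Sigma$-tree \emph{closed} if it is an intersection of sets $L^{-1}(t)=\{s:L(s,t)\}$. The empty intersection is the whole tree. A chain $Z_0\subsetneq\dots\subsetneq Z_m$ of closed sets gives a semi-ladder of length $m$: choose $s_i\in Z_i\setminus Z_{i-1}$, and $t_i$ such that $L^{-1}(t_i)$ includes $Z_{i-1}$ but omits $s_i$. So $m\le d$.

For a configuration $\kappa$ let $Z(\kappa)$ be the intersection of the sets $L^{-1}(t)$ over all $t$ at which an accepting configuration can be reached from $\kappa$. The \emph{rank} of $\kappa$ is the largest $m$ such that a chain as above ends in $Z_m=Z(\kappa)$. A transition from $\kappa$ to $\kappa'$ gives $Z(\kappa)\subseteq Z(\kappa')$. Hence it does not decrease the rank, and if it preserves the rank then $Z(\kappa)=Z(\kappa')$. Call such a transition \emph{flat}. We obtain:
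\begin{itemize}
\item[$(*)$] if an accepting configuration at $t$ is reached from an initial configuration at $s$ by transitions and reversed flat transitions, then $L(s,t)$.
\end{itemize}
Indeed, $s$ belongs to the first set $Z(\kappa)$, these sets never shrink, and the last one is included in $L^{-1}(t)$.

\smallskip\noindent\emph{Ranks in any structure.} Each connected component of the multigraph of $\Sigma$-facts has a universal cover, which is a $\Sigma$-tree. Any vertex of the cover is mapped by an automorphism to any other vertex over the same element. So a configuration of the structure can be given the rank of any of its lifts. Walks lift to the cover and project back. Therefore transitions do not decrease ranks, and $(*)$ remains true.

\smallskip\noindent\emph{The model.} Path atoms are preserved by homomorphisms, and Lemmas~\ref{l:nf} and~\ref{l:image} hold for $\GNEC[L]$ with the same proofs. So does Lemma~\ref{l:unravel}: follow a walk $e_0,\dots,e_m$ through the children for the sets $\{e_i,e_{i+1},e_m\}$. Let $\str A$ be the resulting model of a normal form sentence of length $n$. It suffices to find a colouring with $n^{O(n)}$ bits, injective on bags, that keeps $\delta$ false.

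Form $\str A'$ by adding the configurations $(e,q)$ as new elements, each placed in the bags that contain $e$. Let new relations $\mathrm{Init}$ and $\mathrm{Fin}$ link $e$ to the initial and the accepting configurations at $e$. Let $\mathrm{Step}$ consist of all transitions, and $\mathrm{Flat}$ of the flat ones. Let $L'(x,y)$ be the formula
\begin{align*}
\exists c_0c_0'\dots c_dc_d'\,\Big(&\mathrm{Init}(x,c_0)\wedge\mathrm{Fin}(y,c_d')\wedge\bigwedge_{i\le d}[\EC_{u,v}\mathrm{Flat}(u,v)](c_i,c_i')\\
&\wedge\bigwedge_{i<d}\big(c_i'=c_{i+1}\vee\mathrm{Step}(c_i',c_{i+1})\big)\Big),
\end{align*}
and obtain $\delta'$ from $\delta$ by replacing $L$ with $L'$. The map $A'\to A$ that fixes $A$ and sends $(e,q)$ to $e$ preserves the old relations. By $(*)$ it maps $L'$ into $L$. Since $\delta$ is positive and false in $\str A$, the sentence $\delta'$ is false in $\str A'$. Theorem~\ref{t:dual}, with $N=O(n)$, gives a colouring $\mu$, injective on bags, such that $\delta'$ is false in $\mu(\str A')$.

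Let $\nu(e)$ consist of $\mu(e)$ and, for every $q\in S$, of $\mu(e,q)$ and the rank of $(e,q)$. Every transition in $\nu(\str A)$ is the image of a transition in $\str A$, and ranks are determined by colours and states. So a run in $\nu(\str A)$ preserves the rank in all but at most $d$ of its transitions. Under $(\nu(e),q)\mapsto\mu(e,q)$, its transitions become $\mathrm{Step}$-facts, and those that preserve the rank become $\mathrm{Flat}$-facts. Hence the map $\nu(e)\mapsto\mu(e)$ sends $L$ into $L'$. It also preserves the old relations, so $\delta$ is false in $\nu(\str A)$.

For several languages, add the configurations of all their automata. This completes the proof of Theorem~\ref{t:path}. \qed

\section{Conclusion}\label{s:concl}

The finite model property holds for the guarded negation fragment with nested equivalence closure, and hence for all of \GNEQ. The size bounds are optimal up to a constant factor in the top exponent. Among regular path predicates, the property survives exactly for those with bounded semi-ladders in trees.

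Two questions remain. For \GNEC{} our bound is optimal in terms of length alone, and we do not know whether it improves for small width, as it does for \GNEQ. In particular, the optimal bound for \UNFO{} with nested closures of relations on single elements lies between $2^{2^{\Omega(n)}}$ and $2^{2^{O(n\log n)}}$. We also do not know whether the finite model property persists when the bodies of closures may have additional free variables as parameters.

\end{document}
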